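# A short proof of the topological Tits alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard and Gelander proved that a linear group over a local field has an open solvable subgroup or a dense free subgroup. We give a short proof that treats all fields at once and assumes only textbook algebra and Ramsey's theorem. It uses no proximal elements, Cartan decomposition, Pólya lemma, or structure theory of Lie or pro-$p$ groups. It also shows that an $r$-generated group with no open solvable subgroup has a dense free subgroup of rank $r$, in every characteristic.

## 1. Introduction

### The theorem and its known proof

The following theorem refines Tits' alternative [Ti]. The case of dense subgroups of connected real Lie groups was treated first, in [BG1]. We quote [BG2] with the numbering of its arXiv version.

**Theorem** (Breuillard–Gelander [BG2, Theorems 1.3, 5.1, 6.1]). *Let $k$ be a local field and let $\Gamma\le \mathrm{GL}_n(k)$ have no open solvable subgroup. Then $\Gamma$ has a dense free subgroup of countably infinite rank. If $\Gamma$ is generated by $r_0$ elements, it also has a dense free subgroup of every finite rank $r\ge r_0$ when $\operatorname{char}k=0$, and of every finite rank $r\ge r_0+n^2$ when $\operatorname{char}k>0$.*

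I know of no simpler proof than the original one. The exposition [Br] also goes through proximality and Pólya's lemma. Later work such as [GG] and [GLY] imports the central construction of [BG2]. The note [BG3] corrects and completes some arguments of [BG1] used in [BG2].

### Statements

A family of group elements is *free* if it freely generates a free group. A *valued field* is a field with a real-valued absolute value, Archimedean or not. A *normed ring* is a unital ring with a function $\|\cdot\|\ge0$, vanishing only at $0$, such that
$$\|x-y\|\le\|x\|+\|y\|,\qquad \|xy\|\le\|x\|\|y\|,\qquad \|1\|=1.$$
Its units form a metrizable topological group. We work under the following hypothesis.

> **(H)** $\Gamma$ is a group of units of a normed ring $\mathcal A$, $k$ is a valued field, and $\pi:\Gamma\to\mathrm{GL}_n(k)$ is a continuous homomorphism under which no open subgroup of $\Gamma$ has solvable image.

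The main case is $\mathcal A=M_n(k)$ with $\pi$ the inclusion. The general case has the same proof and is used in Section 5.

**Theorem A.** *Assume (H). For any non-empty open sets $O_1,O_2,\ldots\subset\Gamma$ there are $x_m\in O_m$ such that the family $(\pi(x_m))$, and hence the family $(x_m)$, is free.*

**Theorem B.** *Assume (H), and let $\gamma_1,\dots,\gamma_r$ generate a dense subgroup of $\Gamma$. Then there is a free family $x_1,\dots,x_r\in\Gamma$, with each $x_i$ as close to $\gamma_i$ as we wish, that generates a dense subgroup of $\Gamma$.*

**These imply the Breuillard–Gelander theorem.** For infinite rank, apply Theorem A to a countable base of the topology. For finite rank, apply Theorem B to a generating tuple padded with copies of $1$.

They also give the version for subgroups of finite products $\prod\mathrm{GL}_n(k_i)$ [BG2, Theorem 1.4]. Take $\mathcal A=\prod M_n(k_i)$. If $\Gamma$ has no open solvable subgroup, one of the projections satisfies (H).

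### What is new

The main contribution is the proof. It replaces each of the four long parts of the original argument.

| In [BG2] | Here |
|---|---|
| §2: an infinite set is made unbounded in a *local* field, using Pólya's lemma and induction on the transcendence degree. | Any valued field will do, so the degree valuation and Gauss norms can be used (Lemma 5). |
| §§3–4 and [BG1, §3]: proximal elements are built for disconnected groups, using Cartan decompositions and simultaneous control of an orbit of simple roots. | Proximality is not needed. One matrix inequality (Lemma 2) handles contraction towards a subspace of any dimension. |
| §6: infinitely many players are built by a recursion of nested ping-pong configurations. | One pair of ping-pong sets serves a dense set of elements, and the generators are $s^my_ms^m$. |
| §5: density in finite rank is proved in three cases, using Lie theory or Frattini subgroups. | Theorem A is applied to a group of word maps, and a contraction recovers the original generators. |

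The statements are also stronger in two respects, which to my knowledge are new. The field need not be locally compact, and the term $n^2$ in positive characteristic disappears.

Several ideas are borrowed.

- Ping-pong after a change of absolute value is due to Tits.
- From [BG1, BG2] I keep the minimal Zariski closure of a neighbourhood of $1$, the extension of an invariant representation by Schur's lemma, the use of Noether normalization, and the elements $gfg^{-1}$.
- Limits of minimal rank and separation by generic elements are familiar from [GM] and [AMS].
- The commutator estimate goes back at least to Zassenhaus [Za].
- Ramsey's theorem is used as in Brunel–Sucheston [BS].

No result of these papers is assumed, not even Tits' alternative.

### Standard facts used

We use Noether normalization, Schur's lemma, Burnside's theorem on irreducible matrix algebras [La], the infinite Ramsey theorem for pairs, and the following two facts.

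**(F1)** An absolute value on a subfield of a countable field $K$ extends to $K$. In the non-Archimedean case, use the Gauss norm on a transcendence basis and then extend to the algebraic extension. In the Archimedean case, the absolute value comes from an embedding into $\mathbb C$ by Ostrowski's theorem, and the embedding extends to $K$. See [La, Ch. XII].

**(F2)** Over an algebraically closed field, the quotient of a connected non-solvable linear algebraic group by its radical is a non-trivial connected semisimple group. Such a group has no non-trivial characters. Its pairs (Borel subgroup, maximal torus in it) are all conjugate. Its irreducible rational representations are classified by their highest weights, which are the dominant characters of the torus. See [Hu, §§19, 21, 27, 31].

## 2. Ping-pong without proximal elements

Let $K$ be a valued field. Give $K^N$ the maximum norm and $M_N(K)$ the operator norm. For invertible $x$ put $\kappa(x)=\|x\|\|x^{-1}\|$. Call $L\subset M_N(K)$ *thin* if it is a finite union of proper linear subspaces. Both $\kappa(x)$ and the condition $x\in L$ make sense for $x\in\mathrm{PGL}_N(K)$.

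**Proposition 1.** *Let $\Gamma$ be a countable metrizable topological group and let $\rho:\Gamma\to\mathrm{PGL}_N(K)$ be a homomorphism, not assumed continuous. Suppose that*

1. *for every thin $L$, the set $\Gamma_L=\{f\in\Gamma:\rho(f)\notin L,\ \rho(f)^{-1}\notin L\}$ is dense in $\Gamma$;*
2. *$\kappa\circ\rho$ is unbounded on every neighbourhood of $1$.*

*Then for any non-empty open sets $O_1,O_2,\ldots\subset\Gamma$ there are $x_m\in O_m$ such that $(\rho(x_m))$ is free.*

In this section an element of $\Gamma$ also stands for a matrix representing its image under $\rho$. The choice of matrix never matters, because the inequalities are homogeneous and the sets of vectors are invariant under $K^\times$. Convergence of group elements always refers to the topology of $\Gamma$.

### 2.1. Two lemmas

For $1\le d\le N$ and $x\in M_N(K)$, put
$$\sigma_d(x)=\inf\{\|x-P\|:\operatorname{rank}P<d\},\qquad \varepsilon_d(x)=\sigma_d(x)/\|x\|\quad(x\ne0).$$
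Clearly $1=\varepsilon_1\ge\dots\ge\varepsilon_N$ and $\sigma_d(axb)\le\|a\|\,\sigma_d(x)\,\|b\|$.

For a vector $w\neq0$, choose a coordinate $w_a$ of largest absolute value and put $p_w(z)=(z_a/w_a)\,w$. This is a projection onto $Kw$ of norm $1$, and
$$\|hp_w\|\le\|hw\|/\|w\|\qquad\text{for every matrix }h.$$
Every singular matrix kills a non-zero vector, and $x-xp_w$ is singular. Hence $\sigma_N(x)=\inf_{w\ne0}\|xw\|/\|w\|$. For invertible $x$ this says $\varepsilon_N(x)=1/\kappa(x)$.

The next lemma is a quantitative form of an obvious fact: if $g$ and $hg$ both have rank $d$, then $h$ is injective on the image of $g$.

**Lemma 2.** *For $1\le d<N$, matrices $g,h$ and a vector $v$,*
$$\sigma_d(hg)\,\|gv\|\le\|g\|\Big(\|hgv\|+4\|h\|\,\sigma_{d+1}(g)\,\|v\|\Big).$$

*Proof.* Let $P$ have rank at most $d$, and put $\beta=\|g-P\|$ and $w=Pv$. Then $\|gv-w\|\le\beta\|v\|$. It suffices to prove the inequality with $\beta$ in place of $\sigma_{d+1}(g)$.

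If $w=0$, this follows from $\sigma_d(hg)\le\|h\|\|g\|$. Otherwise $1-p_w$ kills a non-zero vector in the image of $P$, so $h(1-p_w)P$ has rank less than $d$. Since
$$hg-h(1-p_w)P=hp_wg+h(1-p_w)(g-P),$$
we get
$$\sigma_d(hg)\le\|g\|\frac{\|hw\|}{\|w\|}+2\|h\|\beta .$$
Multiply by $\|gv\|$. In the second term use $\|gv\|\le\|g\|\|v\|$. In the first use
$$\frac{\|hw\|}{\|w\|}\,\|gv\|\le\|hw\|+\|h\|\beta\|v\|\le\|hgv\|+2\|h\|\beta\|v\|.\qquad\square$$

The second lemma takes the place of compactness. For a sequence $(g_i)$ in $\Gamma$ and a sign $e=\pm1$, define norms on $M_N(K)$ by
$$q^e_{ij}(f)=\frac{\|g_i^{e}\,f\,g_j^{-e}\|}{\|g_i^{e}\|\,\|g_j^{-e}\|}\le\|f\|.$$

**Lemma 3.** *After passing to a subsequence of $(g_i)$, there is a thin set $L$ such that $\liminf_{i,j\to\infty}q^e_{ij}(f)>0$ for all $f\in\Gamma_L$ and both signs $e$.*

*Proof.* The group $\Gamma$ is countable. By Ramsey's theorem and a diagonal argument, we can pass to a subsequence such that, for every $f\in\Gamma$ and each $e$, the bounded quantity $q^e_{ij}(f)$ converges as $\min(i,j)\to\infty$ in each of the three ranges $i<j$, $i=j$, $i>j$.

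For each sign and each range, the matrices $f\in M_N(K)$ with $q^e_{ij}(f)\to0$ in that range form a linear subspace. Let $L$ be the union of these six subspaces. It remains to see that they are proper.

Let $E_{ab}$ be the matrix units. Given matrices $x,y$ and a vector $v$, choose $b$ with $|(yv)_b|=\|yv\|$. Then $\sum_a\|xE_{ab}yv\|\ge\|x\|\|yv\|$, because $\|x\|$ is at most the sum of the norms of the columns of $x$. Hence $\sum_{a,b}\|xE_{ab}y\|\ge\|x\|\|y\|$. So $\sum_{a,b}q^e_{ij}(E_{ab})\ge1$, and none of the six subspaces contains every $E_{ab}$. $\square$

### 2.2. A contracting sequence that tends to 1

**Let $d$ be the largest integer such that $\varepsilon_d$ is bounded away from $0$ on some neighbourhood of $1$ in $\Gamma$.** By hypothesis 2 we have $1\le d<N$. Since $\varepsilon_d(fx)\ge\varepsilon_d(x)/\kappa(f)$,
$$\varepsilon_d\text{ is bounded away from }0\text{ near every point }f\in\Gamma.\tag{1}$$

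By maximality of $d$, there is a sequence $g_i\to1$ with $\varepsilon_{d+1}(g_i)\to0$. We first arrange the same for the inverses. Apply Lemma 3 to this sequence. Given an open neighbourhood $U$ of $1$, pick $f\in U\cap\Gamma_L$. Then $g_ifg_i^{-1}\in U$ for large $i$, and
$$\varepsilon_{d+1}(g_if^{\pm1}g_i^{-1})\le\frac{\varepsilon_{d+1}(g_i)\,\|f^{\pm1}\|}{q^{+1}_{ii}(f^{\pm1})}\longrightarrow0 .$$
Letting $U$ shrink, we obtain a new sequence, again written $(g_i)$, with
$$g_i\to1,\qquad\varepsilon_{d+1}(g_i)\to0,\qquad\varepsilon_{d+1}(g_i^{-1})\to0.\tag{2}$$
In particular $\kappa(g_i)=1/\varepsilon_N(g_i)\to\infty$. Apply Lemma 3 to the new sequence, and fix the resulting subsequence and thin set $L$.

For $t>0$ let
$$C_t(g)=\{v\ne0:\ \|gv\|\ge t\|g\|\|v\|\}.$$
This set grows as $t$ decreases, and is non-empty for $t<1$.

**Lemma 4.** *For each $f\in\Gamma_L$ there are $t>0$ and $i_0$ with the following property. For every $\delta>0$, all sufficiently large $j$, and both signs $e$,*
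$$f\,g_j^{-e}\,C_\delta(g_j^{-e})\subset\bigcap_{i\ge i_0}C_t(g_i^{e}).$$

*Proof.* Write $a=g_i^e$ and $g=g_j^{-e}$. As $i,j\to\infty$ we have $afg\to f$ in $\Gamma$. By (1) and Lemma 3 there are $t>0$ and $i_0$ such that
$$\sigma_d(afg)\ge2t\,\|a\|\|f\|\|g\|\qquad(i,j\ge i_0).$$
For such $i,j$ and $v\in C_\delta(g)$, Lemma 2 with $h=af$ gives
$$\|afgv\|\ge\big(2t-4\varepsilon_{d+1}(g)/\delta\big)\,\|a\|\|f\|\|gv\|.$$
By (2), the bracket is at least $t$ for large $j$, independently of $i$. Then $fgv\in C_t(a)$. $\square$

### 2.3. Proof of Proposition 1

**The two sets.** Choose $u_1\in\Gamma_L$, and then $u_2\in\Gamma_{L'}$, where $L'=L\cup u_1L\cup Lu_1^{-1}$. The set
$$E=\{u_1^{\pm1},\ u_2^{\pm1},\ u_1^{-1}u_2,\ u_2^{-1}u_1\}$$
lies in $\Gamma_L$. Take $t$ and $i_0$ that work in Lemma 4 for every $f\in E$, and put
$$B=\bigcap_{i\ge i_0}C_t(g_i^{-1}),\qquad A=\{v\notin B:\ fv\in B\text{ for all }f\in E\}.$$
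We claim that, for every $\delta>0$,
$$g_j\,C_\delta(g_j)\subset A\quad\text{for all large }j.\tag{3}$$
Let $v\in C_\delta(g_j)$. For large $j$, Lemma 4 with $e=-1$ gives $fg_jv\in B$ for all $f\in E$. If $g_jv$ were in $B\subset C_t(g_j^{-1})$, we would have $\|v\|\ge t\delta\,\kappa(g_j)\|v\|$, which fails for large $j$. This proves (3). In particular $A$ is non-empty.

**A dense set of players.** We show that
$$Y=\{y\in\Gamma:\ yB\subset A\text{ and }y^{-1}B\subset A\}$$
is dense in $\Gamma$. Let $b\in\Gamma_L$. Apply Lemma 4 to $f=b^{\pm1}$, with $e=1$, $\delta=t$ and $i=j$. It gives $t'>0$ such that, for large $j$,
$$b^{\pm1}g_j^{-1}B\subset b^{\pm1}g_j^{-1}C_t(g_j^{-1})\subset C_{t'}(g_j).$$
By (3), $g_jbg_j^{-1}\in Y$ for large $j$. These elements converge to $b$, and $\Gamma_L$ is dense. So $Y$ is dense.

**The free family.** Fix $y\in Y$ and put $s=u_1yu_2^{-1}$. By the definitions of $A$ and $Y$,
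$$s(A\cup u_1A)\subset u_1A\subset B,\qquad s^{-1}(A\cup u_2A)\subset u_2A\subset B.$$
Hence $s^cA\subset B$ for every integer $c\ne0$. Since $Y$ is dense, for each $m\ge1$ we can choose $y_m\in Y$ such that
$$x_m:=s^m\,y_m\,s^m\in O_m .$$
A non-empty reduced word $x_{m_1}^{e_1}\cdots x_{m_l}^{e_l}$, with $e_\nu=\pm1$, equals
$$s^{e_1m_1}\;y_{m_1}^{e_1}\;s^{e_1m_1+e_2m_2}\;y_{m_2}^{e_2}\cdots y_{m_l}^{e_l}\;s^{e_lm_l}.$$
Every exponent of $s$ is non-zero because the word is reduced. So the word maps $A$ into $B$. As $A$ is non-empty, invariant under scalars and disjoint from $B$, the word is non-trivial in $\mathrm{PGL}_N(K)$. $\square$

## 3. Choosing an absolute value

Proposition 1 does not need a local field. So the following easy statement can replace [BG2, Lemma 2.1].

**Lemma 5.** *Let $K$ be a countable algebraically closed field, $R\subset K$ a finitely generated subring, and $I\subset R$ an infinite set. Then $I$ is unbounded for some absolute value on $K$.*

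*Proof.* Suppose that $I$ is bounded for every absolute value on $K$. By Noether normalization, and clearing denominators in characteristic $0$, the elements of $R$ are integral over a polynomial ring $S=\Lambda[t_1,\dots,t_m]\subset K$. Here $\Lambda$ is $\mathbb F_p$ or $\mathbb Z[1/l]$. Let $F$ be the fraction field of $S$.

Let $J$ be the set of coefficients of the minimal polynomials over $F$ of the elements of $I$. These polynomials have degree at most $[F(R):F]<\infty$, so $J$ is infinite. Since $S$ is integrally closed, $J\subset S$.

The roots of these polynomials lie in the finitely many sets $\iota(I)$, where $\iota:F(R)\to K$ is an $F$-embedding. Each $\iota(I)$ is bounded for every absolute value on $K$, because $x\mapsto|\iota(x)|$ extends to $K$ by (F1). So $J$ is bounded for every absolute value on $K$. By (F1) again, it is bounded for every absolute value on $F$. We use three kinds.

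- The absolute value $2^{\deg}$ shows that the polynomials in $J$ have total degree at most some $D$. If $\Lambda=\mathbb F_p$, this already makes $J$ finite. So assume $\Lambda=\mathbb Z[1/l]$.
- The $p$-adic Gauss norms, for the primes $p$ dividing $l$, show that the coefficients of these polynomials have a common denominator.
- Split $m(D+1)$ algebraically independent complex numbers into sets $Z_1,\dots,Z_m$ of size $D+1$. Evaluation at any point of the grid $Z_1\times\dots\times Z_m$ embeds $F$ in $\mathbb C$. So the polynomials in $J$ are uniformly bounded on the grid. By Lagrange interpolation, their coefficients are bounded in $\mathbb R$.

Thus $J$ is finite, a contradiction. $\square$

## 4. Proof of Theorem A

We need one estimate. For a unit $g$ of a normed ring put $\ell(g)=\max(\|g-1\|,\|g^{-1}-1\|)$. With $[f,g]=fgf^{-1}g^{-1}$ we have $[f,g]^{-1}=[g,f]$ and
$$[f,g]-1=\big((f-1)(g-1)-(g-1)(f-1)\big)f^{-1}g^{-1}.$$
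Therefore
$$\ell(f),\ell(g)\le\tfrac18\quad\Longrightarrow\quad\ell([f,g])\le2\left(\tfrac98\right)^2\ell(f)\,\ell(g)\le\tfrac12\ell(g).\tag{4}$$

We now construct a representation that satisfies the hypotheses of Proposition 1.

**Step 0. Reduction to a countable group.** For each $i\geq1$, the set $\{\ell<1/i\}$ generates an open subgroup, whose image under $\pi$ is not solvable. Non-solvability is witnessed by countably many elements, so some countable subset of $\{\ell<1/i\}$ already generates a group with non-solvable image. Replace $\Gamma$ by the group generated by these subsets and by one point of each $O_m$. It is countable and satisfies (H).

Let $K$ be an algebraic closure of the field generated by the entries of $\pi(\Gamma)$. It is countable. By (F1), the absolute value coming from $k$ extends to an absolute value $|\cdot|_0$ on $K$.

**Step 1. An algebraic group.** Consider the Zariski closures in $\mathrm{GL}_n(K)$ of the sets $\pi(U)$, where $U$ is a neighbourhood of $1$. By Noetherianity there is a minimal one, $G$, coming from some $U_0$. Then $\pi(U)$ is Zariski dense in $G$ for every neighbourhood $U\subset U_0$. So $G$ is the smallest of these closures, and is therefore normalized by $\pi(\Gamma)$.

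Taking $U$ with $UU^{-1}\subset U_0$ shows that $G$ is a group. The set $G\setminus G^\circ$ is Zariski closed and does not contain $1$. By continuity it misses $\pi(U)$ for small $U$, so $G$ is connected. The subgroup $\Gamma_0=\pi^{-1}(G)$ is open, so $G$ is not solvable.

**Step 2. The representation.** Let $\tau:G\to\mathrm{GL}_N(K)$ be the irreducible representation of $G/\mathrm{Rad}(G)$ whose highest weight is the sum of the positive roots. By (F2), $N\ge2$ and $\det\tau=1$.

An algebraic automorphism of $G/\mathrm{Rad}(G)$, composed with a suitable inner one, preserves the chosen Borel subgroup and torus. It then permutes the positive roots and fixes their sum. So it preserves the isomorphism class of $\tau$. By Schur's lemma, for each $\gamma\in\Gamma$ there is a unique $\rho(\gamma)\in\mathrm{PGL}_N(K)$ with
$$\tau\big(\pi(\gamma)\,x\,\pi(\gamma)^{-1}\big)=\rho(\gamma)\,\tau(x)\,\rho(\gamma)^{-1}\qquad(x\in G).$$
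By uniqueness, $\rho$ is a homomorphism that factors through $\pi$, and on $\Gamma_0$ it is represented by $\varphi:=\tau\circ\pi$.

**Step 3. Hypothesis 1.** By Burnside's theorem, $\tau(G)$ spans $M_N(K)$. Let $L$ be thin and let $a\in\Gamma$. The elements $x\in G$ for which $\rho(a)\tau(x)$ or its inverse lies in $L$ therefore form a finite union of proper Zariski closed subsets of $G$. As $G$ is irreducible, this union does not contain $\pi(U)$ for any neighbourhood $U\subset U_0$ of $1$. So $aU$ meets $\Gamma_L$, and $\Gamma_L$ is dense.

**Step 4. Hypothesis 2.** The map $\varphi:\Gamma_0\to\mathrm{SL}_N(K)$ is continuous for $|\cdot|_0$, and $\mathrm{SL}_N(K)$ contains only finitely many scalars. Choose $0<\eta\le1/8$ such that $\Omega=\{\ell<\eta\}$ lies in $U_0$ and $\varphi(\Omega)$ contains no scalar other than $1$. By Zariski density, there is a finite set $\Sigma\subset\Omega$ such that $\varphi(\Sigma)$ spans $M_N(K)$.

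Pick $h_0\in\Sigma$ with $\varphi(h_0)$ non-scalar. Given $h_i\in\Omega$ with $\varphi(h_i)$ non-scalar, choose $f\in\Sigma$ such that $\varphi(f)$ does not commute with $\varphi(h_i)$, and put $h_{i+1}=[f,h_i]$. By (4), $\ell(h_{i+1})\le\frac12\ell(h_i)$, so $h_{i+1}\in\Omega$. The matrix $\varphi(h_{i+1})$ is not $1$, so it is non-scalar, and the construction continues.

Thus $h_i\to1$. The matrices $\varphi(h_i)$ differ from $1$ and converge to $1$ for $|\cdot|_0$, so their entries form an infinite set. This set lies in the ring generated by the entries of $\varphi(\Sigma\cup\Sigma^{-1})$. By Lemma 5 there is an absolute value $|\cdot|$ on $K$ for which $\|\varphi(h_i)\|$ is unbounded.

A matrix of determinant $1$ has an eigenvalue of absolute value at least $1$, hence norm at least $1$. So $\kappa(\rho(h_i))\ge\|\varphi(h_i)\|$, and hypothesis 2 holds for $|\cdot|$.

Proposition 1 now gives $x_m\in O_m$ with $(\rho(x_m))$ free. Since $\rho$ factors through $\pi$, the family $(\pi(x_m))$ is free. $\square$

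This completes the proof of the topological Tits alternative. It remains to prove the refinement about finite rank.

## 5. Proof of Theorem B

We will choose $x_i=\theta_i(\gamma_1,\dots,\gamma_r)$, where the word map $\theta_i$ is close to the $i$-th coordinate map in a Lipschitz norm. The $\gamma_i$ can then be recovered from the $x_i$ by iteration.

Hypothesis (H) passes to dense subgroups. Indeed, the closure of an open subgroup of a dense subgroup is open, and the closure of a solvable subgroup of $\mathrm{GL}_n(k)$ is solvable. So we may assume that $\gamma=(\gamma_1,\dots,\gamma_r)$ generates $\Gamma$.

By Theorem A there are group words $p,q$ in $r$ letters such that $\ell(p(\gamma))<1/8$, $\ell(q(\gamma))<1/8$, and the pair $\pi(p(\gamma)),\pi(q(\gamma))$ is free.

**A normed ring of maps.** Give $\Gamma^r$ the metric $\max_i\|z_i-z_i'\|$, and let $D\subset\Gamma^r$ be the closed ball of radius $\eta$ about $\gamma$. The bounded Lipschitz maps $w:D\to\mathcal A$ form a normed ring $\mathcal B$ under pointwise operations, with
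$$\|w\|_{\mathcal B}=\sup_{z\in D}\|w(z)\|+\eta\operatorname{Lip}(w).$$
Take $\eta\le 1/(2\max_i\|\gamma_i^{-1}\|)$. The identity $a^{-1}-b^{-1}=a^{-1}(b-a)b^{-1}$ shows first that $\|z_i^{-1}\|\le2\|\gamma_i^{-1}\|$ on $D$, and then that $z\mapsto z_i^{-1}$ is Lipschitz on $D$. So the coordinate maps $\zeta_i(z)=z_i$ are units of $\mathcal B$. They generate the group $W$ of word maps on $D$.

For a fixed word $w$, the Lipschitz constant does not increase as $\eta$ decreases. Hence $\|w-1\|_{\mathcal B}\to\|w(\gamma)-1\|$ as $\eta\to0$. Fix $\eta$, as small as we wish, such that $\ell(p),\ell(q)<1/8$ in $\mathcal B$.

**The group $W$ satisfies (H).** We use the continuous homomorphism $w\mapsto\pi(w(\gamma))$. Define
$$(p_0,q_0)=(p,q),\qquad(p_{j+1},q_{j+1})=\big([p_j,q_j],\ [p_j^{-1},q_j^{-1}]\big).$$
By (4), $p_j,q_j\to1$ in $W$. If $a,b$ is a free pair, then $[a,b]$ and $[a^{-1},b^{-1}]$ are non-commuting elements of a free group, so they form a free pair too. Thus each pair $p_j,q_j$ has free image. Every open subgroup of $W$ contains such a pair, so its image is not solvable.

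**The free generators.** The set
$$O_i=\big\{\theta\in W:\ \|\theta(\gamma)-\gamma_i\|<\eta,\ \ \|\theta(\gamma)\|\operatorname{Lip}(\theta^{-1}\zeta_i)<\tfrac12\big\}$$
is open in $W$ and contains $\zeta_i$. Theorem A, applied to $W$, gives $\theta_i\in O_i$ such that the elements $x_i=\theta_i(\gamma)$ form a free family. The tuple $x=(x_1,\dots,x_r)$ lies in $D$.

**Density.** Define $T:D\to\Gamma^r$ by
$$T(z)_i=x_i\,\theta_i(z)^{-1}z_i .$$
This map fixes $\gamma$ and is $\frac12$-Lipschitz. So it maps $D$ into $D$, and $T^j(x)\to\gamma$ as $j\to\infty$. By induction, every coordinate of $T^j(x)$ lies in $\langle x_1,\dots,x_r\rangle$. The closure of this subgroup therefore contains every $\gamma_i$, and so equals $\Gamma$. $\square$
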